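\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{When disjoint cliques minimize the local Tur\'an density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t_r(q,p)$ be the least asymptotic density of an $r$-uniform hypergraph in which every $q$ vertices contain a clique on $p$ vertices. Frankl, Huang and R\"odl asked whether, for a real number $\gamma$, the density $t_r(\lfloor\gamma p\rfloor+1,p+1)$ tends to $\lfloor\gamma\rfloor^{1-r}$, the value given by disjoint cliques. We settle this for $r=3$ and every $\gamma$. The answer is positive if and only if the fractional part of $\gamma$ is less than $1/2$, and then equality holds for all large $p$. This was previously known only under Tur\'an's conjecture on complete $3$-graphs. For $r\ge4$ we prove equality for all large $p$ whenever the fractional part of $\gamma$ is less than $\frac1{40(r-1)}$, which is best possible up to the factor $40$.
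\end{abstract}

\section{Introduction}

We abbreviate $r$-uniform hypergraph to \emph{$r$-graph}, and write $e(G)$ for the number of edges of an $r$-graph $G=(V,E)$. A set of vertices is \emph{independent} if none of its $r$-subsets is an edge, and is a \emph{clique} if all of them are. The largest size of an independent set is $\alpha(G)$. We call $G$ \emph{$k$-colorable} if $V$ is a union of $k$ independent sets. The \emph{fractional chromatic number} $\chi_f(G)$ is the least total weight of a nonnegative weighting of the independent sets that covers each vertex with weight $1$. For a real number $x$ we put $x_+=\max\{x,0\}$.

\subsection{Tur\'an problems}

The Tur\'an density $\pi(\mathcal F)$ of a family $\mathcal F$ of $r$-graphs is the limit, as $n\to\infty$, of the largest edge density of an $n$-vertex $r$-graph with no subgraph in $\mathcal F$. For $r\ge 3$ it is unknown for every complete $r$-graph $K^r_m$ with $m>r$. The case of odd $m$ in Tur\'an's conjecture on $3$-graphs says that the densest $k$-colorable $3$-graph is asymptotically optimal.

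\begin{conjecture}[Tur\'an, \cite{Turan}]\label{turan}
For every integer $k\ge2$, $\pi(K^3_{2k+1})=1-1/k^2$.
\end{conjecture}

This is open for every $k\ge2$.

\subsection{Local Tur\'an density}

\begin{definition}[see \cite{FHR}]
Let $q\ge p\ge r$. An $r$-graph has \emph{property $(q,p)$} if each set of $q$ vertices contains a clique of size $p$. The \emph{local Tur\'an density} $t_r(q,p)$ is the limit, as $n\to\infty$, of the smallest edge density of an $n$-vertex $r$-graph with this property.
\end{definition}

A disjoint union of $k$ equal cliques shows that $t_r(kp+1,p+1)\le k^{1-r}$. Frankl and Stechkin \cite{FS} proved that $t_r(q,p+1)=1$ when $q\le\frac r{r-1}p$. Extending work of Frankl \cite{Frankl}, Frankl, Huang and R\"odl \cite{FHR} proved that $t_r(kp+1,p+1)\to k^{1-r}$ as $p\to\infty$, and that $t_3(2p+1,p+1)=1/4$ for $p\ge3$. They asked what happens between the integers.

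\begin{question}[Frankl-Huang-R\"odl, \cite{FHR}]\label{question}
For a real number $\gamma>1$, is
$$\lim_{p\to\infty}t_r(\lfloor\gamma p\rfloor+1,p+1)=\lfloor\gamma\rfloor^{1-r}\,?$$
\end{question}

Fang, Gao, Ma and Song \cite{FGMS} identified this limit as $1-\pi(\mathcal F^r_\gamma)$, where $\mathcal F^r_\gamma$ consists of the $r$-graphs $F$ with more than $\gamma\alpha(F)$ vertices. They also found its value on several intervals. Their positive answers to Question \ref{question} are the following.

\begin{theorem}[Fang-Gao-Ma-Song, \cite{FGMS}]\label{old}
If $p$ is large in terms of $\gamma$, then $t_3(\lfloor\gamma p\rfloor+1,p+1)$ equals $1/4$ for $2\le\gamma<7/3$, and equals $1/9$ for $3\le\gamma<22/7$.
\end{theorem}

The second case relies on a flag algebra bound for $\pi(K_6^3)$. The limit on the first interval was found independently by Frankl and Nie \cite{FN}. Constructions in \cite{FGMS,FN} show that the answer is negative when $\gamma-\lfloor\gamma\rfloor\ge\frac1{r-1}$. Both papers observe that Conjecture \ref{turan} would give a positive answer for $r=3$ and $k\le\gamma<k+\frac12$.

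Very recently, K\"uhn and Sauermann \cite{KS} determined the exact minimum number of edges under property $(kp+1,p+1)$ for large $p$ and $n$, and proved stability. In particular $t_r(kp+1,p+1)=k^{1-r}$ for large $p$, which confirms a conjecture from \cite{FHR}. Combined with a result of \cite{FN}, this answers Question \ref{question} positively on an interval $[k,k+\varepsilon)$, for an unspecified $\varepsilon>0$ depending on $r$ and $k$.

\subsection{Our results}

Our first theorem extends Theorem \ref{old} to every integer $k$ and to the longest possible intervals. It answers Question \ref{question} completely for $3$-graphs.

\begin{theorem}\label{main3}
Let $k\ge1$ be an integer and let $k\le\gamma<k+\frac12$. There exists $p_0=p_0(\gamma)$ such that for all $p\ge p_0$,
$$t_3(\lfloor\gamma p\rfloor+1,p+1)=\frac1{k^2}.$$
Consequently, for $r=3$ the equality in Question \ref{question} holds if and only if $\gamma-\lfloor\gamma\rfloor<\frac12$.
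\end{theorem}

For larger $r$ we obtain intervals whose length does not depend on $k$ and has the correct order in $r$.

\begin{theorem}\label{mainr}
Let $r\ge4$ and $k\ge1$ be integers and let $k\le\gamma<k+\frac1{40(r-1)}$. There exists $p_0=p_0(r,\gamma)$ such that for all $p\ge p_0$,
$$t_r(\lfloor\gamma p\rfloor+1,p+1)=\frac1{k^{r-1}}.$$
\end{theorem}

The heart of Theorem \ref{main3} is a fractional version of Conjecture \ref{turan}. Note that $\chi_f(K^3_{2k+1})=k+\frac12$.

\begin{theorem}\label{fractional}
Let $k\ge1$ be an integer. Every $n$-vertex $3$-graph $G$ with $\chi_f(G)<k+\frac12$ satisfies $e(G)\le(1-\frac1{k^2})\frac{n^3}6$.
\end{theorem}

\noindent{\bf Remark 1.} Theorem \ref{mainr} is false with $1$ in place of $40$ if the right endpoint is included (Proposition \ref{construction}). We expect the true threshold to be $\frac1{r-1}$ for every $r$, but we prove this only for $r=3$.

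\medskip
\noindent{\bf Remark 2.} Our results concern densities. At $\gamma=k$ they recover the density found in \cite{KS}, but not the exact number of edges.

\medskip

Section \ref{sec:reduction} recalls the constructions and reduces the lower bounds to a statement about fractional colorings. Section \ref{sec:three} proves Theorems \ref{main3} and \ref{fractional}, and Section \ref{sec:general} proves Theorem \ref{mainr}. Section \ref{sec:remarks} lists what remains open.

\section{Constructions and reduction to fractional colorings}\label{sec:reduction}

From now on $r\ge3$ and $s=r-1$.

\subsection{Extremal constructions}

\begin{proposition}[\cite{FGMS,FN}]\label{construction}
Let $p\ge s$. If $\gamma\ge k$, then $t_r(\lfloor\gamma p\rfloor+1,p+1)\le k^{-s}$. If $\gamma\ge k+\frac1s$, then
$$t_r(\lfloor\gamma p\rfloor+1,p+1)\le(k-1+x)^{-s}<k^{-s},\qquad\text{where } x=(1-r!/r^r)^{-1/s}.$$
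\end{proposition}

\begin{proof}
For the first bound take $k$ disjoint equal cliques. For the second take disjoint sets $V_1,\dots,V_k$ with sizes in the ratio $1:\dots:1:x$. Make $V_1,\dots,V_{k-1}$ cliques. Split $V_k$ into $r$ equal parts, and take as edges the $r$-subsets of $V_k$ that miss some part. The density tends to $(k-1+x)^{-s}$.

A set of more than $\gamma p$ vertices has more than $p$ vertices in some $V_i$ with $i<k$, or more than $rp/s$ vertices in $V_k$. In the latter case, dropping the part in which it has fewest vertices leaves a clique of size more than $p$.
\end{proof}

\subsection{Admissible weightings}

For the lower bounds we work with the complement. Let $G=(V,E)$ be an $r$-graph. Fix an optimal fractional coloring, that is, a nonnegative function $\mu$ on the independent sets with
$$\sum_{I\ni v}\mu(I)=1\quad\text{for all }v\in V,\qquad \sum_I\mu(I)=\chi_f(G).$$
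The sets $I$ with $\mu(I)>0$ are called \emph{colors}. Subsets of independent sets are independent, so $\mu$ remains optimal if the covering constraints are relaxed to inequalities. By linear programming duality and complementary slackness, there is a \emph{dual weighting} $w:V\to[0,\infty)$ such that
\begin{equation}\label{dual}
w(V)=\chi_f(G),\qquad w(I)\le1\text{ for all independent }I,\qquad w(I)=1\text{ for all colors }I.
\end{equation}
Here $w(X)=\sum_{v\in X}w(v)$. Averaging over the colors, every $z:V\to[0,\infty)$ satisfies
\begin{equation}\label{average}
z(V)\le\chi_f(G)\cdot\max\{z(I):I\text{ independent}\}.
\end{equation}
A single edge has fractional chromatic number $1+\frac1s$, so an $r$-graph with $\chi_f<1+\frac1s$ has no edges.

For $v\in V$ let
$$L(v)=\{(x_1,\dots,x_s)\in V^s:\{v,x_1,\dots,x_s\}\notin E\}.$$
In particular $L(v)$ contains all tuples with a repeated entry. For a weighting $\nu:V\to[0,\infty)$, let $\nu^s$ denote the product measure on $V^s$. We call $\nu$ \emph{admissible} if $\nu^s(L(v))\le1$ for every $v\in V$, including the vertices of weight zero. Admissibility passes to induced subgraphs. If $I$ is independent and $v\in I$, then $I^s\subseteq L(v)$. Hence, for admissible $\nu$,
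\begin{equation}\label{indep}
\nu(I)\le1\quad\text{for every independent set }I.
\end{equation}

The next lemma is the standard Lagrangian argument (see \cite{FR,MS}).

\begin{lemma}\label{lagrange}
If $G$ has $n$ vertices and more than $(1-k^{-s})n^r/r!$ edges, then some induced subgraph of $G$ has an admissible weighting of total weight greater than $k$.
\end{lemma}

\begin{proof}
For a probability vector $\nu$ on $V$, let $\Phi(\nu)>0$ be the $\nu^r$-measure of the $r$-tuples whose entries do not form an edge. The uniform vector has $\Phi<k^{-s}$. Let $\nu$ minimize $\Phi$. The partial derivatives $r\nu^s(L(v))$ are equal on the support of $\nu$, and $\sum_v\nu(v)\nu^s(L(v))=\Phi(\nu)$. So $\nu^s(L(v))=\Phi(\nu)$ on the support. Restrict $G$ to the support and multiply $\nu$ by $\Phi(\nu)^{-1/s}>k$.
\end{proof}

We shall prove a statement of the following kind. An analogue for property $(kp+1,p+1)$ is the key proposition of \cite{KS}.

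\begin{definition}
The triple $(r,k,\gamma)$ is \emph{rigid} if there exists $\eta>0$ with the following property. Every $r$-graph with $\chi_f\le\gamma$ that has an admissible weighting of total weight at least $k-\eta$ is $k$-colorable.
\end{definition}

\begin{lemma}\label{local}
Let $(r,k,\gamma)$ be rigid. There exists $N_0$ such that the following holds. If $G$ has an admissible weighting of total weight at least $k$, and all induced subgraphs of $G$ on at most $N_0$ vertices have $\chi_f\le\gamma$, then $G$ is $k$-colorable.
\end{lemma}

\begin{proof}
Scale the weighting $\nu$ down so that $\nu(V)=k$. Let $\varepsilon=\min\{\eta/k,1/(10sk)\}$, let $N$ be large in terms of $r,k,\varepsilon$, and put $N_0=N+k+r$. Write $u\sim v$ if $\nu^s(L(u)\cap L(v))>1/2$.

Fix a set $S$ of at most $k+r$ vertices. Sample $N$ vertices independently from $\nu/k$, and let $\hat\nu$ give weight $k/N$ to each sample point, with multiplicity. Let $W$ consist of $S$ and the sample. For a fixed $A\subseteq V^s$, changing one sample point changes $\hat\nu^s(A)$ by at most $sk^s/N$. The mean of $\hat\nu^s(A)$ is $\nu^s(A)+O_{r,k}(1/N)$, even after conditioning on two sample points. By McDiarmid's inequality \cite{McD} and a union bound over at most $N_0^2$ pairs, some outcome satisfies
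$$|\hat\nu^s(L(u)\cap L(v))-\nu^s(L(u)\cap L(v))|\le\varepsilon\qquad\text{for all }u,v\in W.$$
Taking $u=v$ shows that $\hat\nu/(1+\varepsilon)$ is admissible for $G[W]$. Its total weight is at least $k-k\varepsilon\ge k-\eta$. By rigidity, $W$ has a partition into independent sets $W_1,\dots,W_k$, and \eqref{indep} gives $\hat\nu(W_i)\ge1-k\varepsilon$ for each $i$.

For $u\in W_i$ we have $W_i^s\subseteq L(u)$, and so $\hat\nu^s(L(u)\setminus W_i^s)\le\varepsilon+sk\varepsilon$. Thus $\nu^s(L(u)\cap L(v))$ is at least $1-sk\varepsilon-\varepsilon>1/2$ if $u,v$ lie in the same part, and at most $3\varepsilon+2sk\varepsilon<1/2$ otherwise.

Therefore, on every set of at most $k+r$ vertices, $\sim$ is an equivalence relation with at most $k$ classes, all independent. Applying this to sets of size at most $3$, $k+1$ and $r$ shows that the same holds on $V$.
\end{proof}

As in \cite{FGMS}, we pass to local Tur\'an densities through blow-ups. A \emph{blow-up} of $F$ replaces the vertices by disjoint nonempty sets and each edge by the corresponding complete $r$-partite $r$-graph.

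\begin{theorem}[Brown-Simonovits, \cite{BS}]\label{blowup}
Replacing each member of a finite family of $r$-graphs by one of its blow-ups does not change the Tur\'an density of the family.
\end{theorem}

\begin{proposition}\label{reduction}
If $\gamma\ge k$ and $(r,k,\gamma)$ is rigid, then $t_r(\lfloor\gamma p\rfloor+1,p+1)=k^{-s}$ for all sufficiently large $p$.
\end{proposition}

\begin{proof}
By Proposition \ref{construction} we need only the lower bound. Let $\mathcal F$ be the finite family of $r$-graphs with at most $N_0$ vertices and $\chi_f>\gamma$. By Lemma \ref{local} and \eqref{indep}, an admissible weighting of an $\mathcal F$-free $r$-graph has total weight at most $k$. So Lemma \ref{lagrange} gives $\pi(\mathcal F)\le1-k^{-s}$.

Let $F\in\mathcal F$ have dual weighting $w$. For $p>N_0$, let $F_p$ be the blow-up in which $v$ is replaced by $\lfloor(p-N_0)w(v)\rfloor+1$ vertices. The classes met by an independent set of $F_p$ form an independent set of $F$, so $\alpha(F_p)\le p$ by \eqref{dual}. Also $F_p$ has at least $(p-N_0)\chi_f(F)$ vertices. For large $p$ this is at least $\gamma p+1$, for all $F\in\mathcal F$.

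Hence the complement of an $r$-graph with property $(\lfloor\gamma p\rfloor+1,p+1)$ contains no $F_p$. By Theorem \ref{blowup}, $t_r(\lfloor\gamma p\rfloor+1,p+1)\ge1-\pi(\mathcal F)\ge k^{-s}$.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{sec:three}

In this section $r=3$ and $s=2$. Summing the links of the vertices of a small clique is a method of de Caen and F\"uredi \cite{dCF}; it is used in \cite{MR} and \cite{FGMS}. We sum all the links instead, with the dual weighting as coefficients. Since every color has dual weight exactly $1$, this produces a problem about a weighted graph. We treat that problem with a greedy partition, modelled on Erd\H os's proof of Tur\'an's theorem and F\"uredi's stability version of it \cite{Furedi}.

\subsection{The main inequality}

\begin{lemma}\label{key}
Let $k\ge1$ and $k\le\gamma<k+\frac12$. Let $G$ be a $3$-graph with $\chi_f(G)\le\gamma$, and let $\nu$ be an admissible weighting.
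\begin{enumerate}
\item[(1)] $\nu(V)\le k$.
\item[(2)] For every $\varepsilon>0$ there is $\eta=\eta(\gamma,\varepsilon)>0$ such that, if $\nu(V)\ge k-\eta$, then $G$ has $k$ disjoint independent sets, each of weight at least $1-\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$ the set $V$ is independent, and both claims follow from \eqref{indep}. Let $k\ge2$, and put
$$\theta=(\chi_f(G)-k)_+<\tfrac12,\qquad\delta=k-\nu(V).$$
We may assume that $\delta\le1/4$; for now $\delta$ may be negative. Fix $\mu$ and $w$ as in \eqref{dual}. Two vertices \emph{meet} if some color contains both, and are \emph{apart} otherwise. Let $N(a)$ be the set of vertices that meet $a$, so that $a\in N(a)$.

\medskip\noindent{\bf Step 1: three observations.}
If $j$ vertices are pairwise apart, then the colors containing them have total $\mu$-weight $j$. Hence $j\le k$, and the vertices apart from all of them induce a subgraph with $\chi_f\le\gamma-j$. Taking $j=k-1$ gives (A) below. Taking $j=1$ and using the induction hypothesis gives (B).
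\begin{enumerate}
\item[(A)] The vertices that are apart from $k-1$ given pairwise apart vertices form an independent set.
\item[(B)] $\nu(N(b))\ge\nu(V)-(k-1)=1-\delta$ for every vertex $b$.
\end{enumerate}

For $a,b\in V$, possibly equal, define
$$c(a,b)=w(\{x\in V:\text{some color contains }x,a,b\}).$$
Then $c(a,b)=0$ if $a,b$ are apart, and $c(a,b)\ge1$ by \eqref{dual} if they meet. In the latter case put $h(a,b)=c(a,b)-1\ge0$. If a color contains $x,a,b$, then $(a,b)\in L(x)$. So admissibility gives
\begin{equation}\label{budget}
\sum_{a,b\in V}\nu(a)\nu(b)c(a,b)\le\sum_{x\in V}w(x)\nu^2(L(x))\le k+\theta.
\end{equation}
\begin{enumerate}
\item[(C)] Let $(a_1,b_1),\dots,(a_k,b_k)$ be pairs such that $a_i$ meets $b_i$ for each $i$, and vertices from different pairs are apart. Then $\sum_ih(a_i,b_i)\ge\theta$.
\end{enumerate}
To prove (C), suppose that some vertex $x$ lies in no color together with both $a_i$ and $b_i$, for any $i$. A color intersects at most one of the pairs, so it contains at most two terms of the list $x,a_1,b_1,\dots,a_k,b_k$. Summing over the colors gives $2k+1\le2\chi_f(G)$, which is false. Hence $\sum_ic(a_i,b_i)\ge w(V)=\chi_f(G)$. Together with $h\ge0$ this proves (C).

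\medskip\noindent{\bf Step 2: a greedy partition.}
Let $Y_1=V$. While $Y_i\neq\emptyset$, choose $a_i\in Y_i$ minimizing
$$f_i(a)=\sum_{b\in Y_i}\nu(b)c(a,b)+\tfrac12\,\nu(N(a)\setminus Y_i),$$
and put $U_i=N(a_i)\cap Y_i$ and $Y_{i+1}=Y_i\setminus U_i$. The $a_i$ are pairwise apart, so there are at most $k$ steps. Define
$$m_i=\nu(U_i),\qquad h_i=\sum_{b\in U_i}\nu(b)h(a_i,b),\qquad B_i=\nu(N(a_i)\setminus Y_i),$$
so that $f_i(a_i)=m_i+h_i+B_i/2$. For $i\ne l$, let $K_{il}$ be the $\nu^2$-measure of the meeting pairs in $U_i\times U_l$. Put $K=\sum_{i<l}K_{il}$ and $B=\sum_iB_i$.

For $a\in U_i$ we have
$$\sum_{b\in V}\nu(b)c(a,b)\ge f_i(a)+\tfrac12\nu(N(a)\setminus Y_i)\ge f_i(a_i)+\tfrac12\nu(N(a)\setminus Y_i).$$
Multiplying by $\nu(a)$, summing over $a$ and using \eqref{budget}, we obtain
\begin{equation}\label{greedy}
k+\theta\ge\sum_im_i^2+\sum_im_ih_i+\frac12\sum_im_iB_i+\frac K2.
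\end{equation}
Set $m_i=0$ for any steps $i\le k$ that were not performed. Then
\begin{equation}\label{squares}
\sum_{i=1}^km_i^2=k-2\delta+\sum_{i=1}^k(m_i-1)^2.
\end{equation}
Thus $\sum_i(m_i-1)^2\le\theta+2\delta<1$. So there are exactly $k$ steps, and every $m_i$ is positive.

Let $P_i$ be the set of vertices of $U_i$ that are apart from all $a_l$ with $l\ne i$. By (A), $P_i$ is independent, so $\nu(P_i)\le1$. A vertex of $U_i\setminus P_i$ lies in $N(a_l)\setminus Y_l$ for some $l>i$. Writing $z_i=\nu(U_i\setminus P_i)$ and $o_i=(m_i-1)_+$, we therefore have
\begin{equation}\label{impure}
z_i\ge o_i,\qquad\sum_iz_i\le B.
\end{equation}

Let $\sigma=m_j$ be the smallest of the $m_i$. Since $U_k=P_k$, we have $\sigma\le1$. Put
$$d=1-\sigma,\qquad\zeta=\min\Big\{d,\ \min_{i\ne j}(m_i-\sigma)\Big\}\ge0.$$
We claim that
\begin{equation}\label{zeta}
m_i-\sigma\ge o_i+\zeta\quad(i\ne j),\qquad\sum_io_i\ge2d-\zeta-\delta.
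\end{equation}
For the first inequality, either $o_i=0$, or $m_i-\sigma=o_i+d$. For the second, note that $\sum_io_i=\sum_i(1-m_i)_+-\delta$. The index $j$ contributes $d$ to the last sum, and if $\zeta<d$, then another index contributes $d-\zeta$.

\medskip\noindent{\bf Step 3: a lower bound on $\sum_im_ih_i$.}
We try to choose partners $b_i\in P_i$ at random. We treat the index $j$ first, and then the others in any fixed order. At the turn of $i$, let $Q_i$ be the set of vertices of $P_i$ that are apart from all partners chosen so far. Each $b\in Q_i$ is chosen as $b_i$ with probability $\nu(b)/\max\{\sigma,\nu(Q_i)\}$. With the remaining probability $(\sigma-\nu(Q_i))_+/\sigma$, the process \emph{fails} and stops. Then
\begin{equation}\label{marginal}
\mathbb P(b_i=b)\le\nu(b)/\sigma\qquad\text{for all }b\in U_i.
\end{equation}
If the process does not fail, then (C) applies to the pairs $(a_i,b_i)$. Taking expectations and using $h\geq0$,
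\begin{equation}\label{success}
\theta\,(1-\mathbb P(\text{fail}))\le\frac1\sigma\sum_ih_i\le\frac1{\sigma^2}\sum_im_ih_i.
\end{equation}

It remains to bound the probability of failure. Let $x_{li}=\nu(N(b_l)\cap U_i)$ if $b_l$ is chosen, and $x_{li}=0$ otherwise. If the turn of $i$ is reached, then $\nu(Q_i)\ge m_i-z_i-\sum_{l\text{ before }i}x_{li}$. For $i=j$ this gives $(\sigma-\nu(Q_j))_+\le z_j=z_j-o_j$. For $i\ne j$, by \eqref{impure} and \eqref{zeta} it gives
$$(\sigma-\nu(Q_i))_+\le(z_i-o_i)+(x_{ji}-\zeta)_++\sum_{l\ne j,\ l\text{ before }i}x_{li}.$$
We sum the expectations of these three kinds of terms over $i$.

By \eqref{impure} and \eqref{zeta}, $\sum_i(z_i-o_i)\le B-2d+\zeta+\delta$.

For $b\in U_j$ put $x(b)=\nu(N(b)\setminus U_j)$. By (B), $x(b)\ge d-\delta\ge\zeta-\delta_+$. So whenever $b_j$ is chosen,
$$\sum_{i\ne j}(x_{ji}-\zeta)_+\le(x(b_j)-\zeta)_+\le x(b_j)-\zeta+\delta_+.$$
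The function $x(b)-\zeta+\delta_+$ is nonnegative on all of $U_j$, and $\nu(U_j)=\sigma$. By \eqref{marginal}, the terms of the second kind have total expectation at most $\sum_{i\ne j}K_{ji}/\sigma-\zeta+\delta_+$.

Finally, $\mathbb E\,x_{li}\le K_{li}/\sigma$ by \eqref{marginal}, and each pair $\{l,i\}$ not containing $j$ occurs once. Altogether,
$$\sigma\,\mathbb P(\text{fail})\le B+\frac K\sigma-2d+2\delta_+.$$
Since $\sigma^2+2d\sigma=1-d^2$ and $\sigma\le1$, inequality \eqref{success} now yields
\begin{equation}\label{hbound}
\sum_im_ih_i\ge\theta\,(1-d^2-\sigma B-K-2\delta_+).
\end{equation}

\medskip\noindent{\bf Step 4: conclusion.}
Substitute \eqref{squares} and \eqref{hbound} into \eqref{greedy}, and use $\sum_im_iB_i\ge\sigma B$ and $\sum_i(m_i-1)^2\ge d^2$. The result is
$$2\delta+2\theta\delta_+\ge(1-\theta)d^2+\Big(\frac12-\theta\Big)(\sigma B+K).$$
The right side is nonnegative, so $\delta\ge0$. This proves (1).

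It follows further that $d^2\le6\delta$ and $(1-d)B\le3\delta/(k+\frac12-\gamma)$. The disjoint independent sets $P_i$ have weight at least $1-d-B$ by \eqref{impure}, which proves (2).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{fractional}]
Combine Lemma \ref{lagrange} with Lemma \ref{key}(1).
\end{proof}

\subsection{Coloring the remaining vertices}

The next lemma plays the role of \cite[Lemma 2.6]{KS}.

\begin{lemma}\label{finish}
For $k\le\gamma<k+\frac12$ there is $\varepsilon>0$ such that the following holds. Let $G$ be a $3$-graph with $\chi_f(G)\le\gamma$ and an admissible weighting $\nu$. If $G$ has disjoint independent sets $P_1,\dots,P_k$, each of weight at least $1-\varepsilon$, then $G$ is $k$-colorable.
\end{lemma}

\begin{proof}
Let $\rho=\varepsilon^{1/4}$. Say that a vertex $x$ is \emph{attached to $i$} if $\nu^2(P_i^2\setminus L(x))\le\rho$. If $I$ is an independent set containing such an $x$, then $(I\setminus P_i)^2\subseteq L(x)\setminus P_i^2$. By admissibility,
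\begin{equation}\label{attached}
\nu(I\setminus P_i)\le\sqrt{2\varepsilon+\rho}.
\end{equation}
If $x\in P_i$, then $P_i^2\subseteq L(x)$, and the bound improves to $\sqrt{2\varepsilon}$.

Suppose that $x$ is attached to no index. For each $i$, choose $(y_i,y_i')\in P_i^2\setminus L(x)$ at random with probability proportional to $\nu^2$. Then $\{x,y_i,y_i'\}$ is an edge. Each of $y_i,y_i'$ equals a given $v\in P_i$ with probability at most $\nu(v)/\rho$. Let $z(v)$ be the expected number of occurrences of $v$ in the list $x,y_1,y_1',\dots,y_k,y_k'$.

An independent set $I$ disjoint from all the $P_i$ has $z(I)\le1$. If $I$ intersects $P_i$, then it contains at most two of $x,y_i,y_i'$, and so
$$z(I)\le2+2\nu(I\setminus P_i)/\rho\le2+3\rho.$$
By \eqref{average}, $2k+1\le(2+3\rho)\gamma$, which is false for small $\varepsilon$. So every vertex is attached to some index.

Suppose that the three vertices of an edge $e$ are attached to the same index $i$. Let $z$ be the sum of $\frac12\mathbf 1_e$ and the restriction of $\nu$ to $\bigcup_{l\ne i}P_l$. An independent set $I$ disjoint from $e$ has $z(I)\le1$ by \eqref{indep}. Any other independent set has $z(I)\le1+\sqrt{2\varepsilon+\rho}$ by \eqref{attached}. By \eqref{average},
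$$\tfrac32+(k-1)(1-\varepsilon)\le\big(1+\sqrt{2\varepsilon+\rho}\big)\gamma,$$
which is again false for small $\varepsilon$. Hence the vertices attached to $i$ form an independent set, for each $i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
By Lemmas \ref{key}(2) and \ref{finish}, the triple $(3,k,\gamma)$ is rigid. Proposition \ref{reduction} gives the stated equality. If $\gamma-\lfloor\gamma\rfloor\ge\frac12$, then the limit in Question \ref{question} is less than $\lfloor\gamma\rfloor^{-2}$ by Proposition \ref{construction}.
\end{proof}

\section{Proof of Theorem \ref{mainr}}\label{sec:general}

We use the following form of Chernoff's bound. If $X_1,\dots,X_s$ are independent random variables with values in $[0,y]$ and $\sum_i\mathbb EX_i\le Y<S$, then
\begin{equation}\label{chernoff}
\mathbb P\Big(\sum_iX_i\ge S\Big)\le(\mathrm eY/S)^{S/y}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{mainr}]
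By Proposition \ref{reduction} it suffices to show that $(r,k,\gamma)$ is rigid. Choose $\eta>0$ with $\gamma-k+\eta\le\frac1{40s}$ and $\eta<\frac{2^{-s}}{30s}$. Let $\chi_f(G)\le\gamma$, let $\nu$ be admissible with $\nu(V)\ge k-\eta$, and fix an optimal fractional coloring $\mu$. Put
$$D=\sum_I\mu(I)(1-\nu(I))=\chi_f(G)-\nu(V)\le\frac1{40s}.$$
All terms of this sum are nonnegative by \eqref{indep}.

\medskip\noindent{\bf Step 1: a partition of $V$.}
Call a color $I$ \emph{heavy} if $\nu(I)\ge1-\frac1{4s}$. In this case $\nu(I)^s\ge3/4$. The other colors have total $\mu$-weight at most $4sD\le1/10$. So the heavy colors containing any given vertex have total $\mu$-weight at least $9/10$.

If heavy colors $I,J$ share a vertex $v$, then $I^s\cup J^s\subseteq L(v)$, and so
$$\nu(I)^s+\nu(J)^s-\nu(I\cap J)^s\le1.$$
Therefore $\nu(I\cap J)^s\ge1/2$, and
\begin{equation}\label{heavy}
\frac s2\,\nu(I\setminus J)\le\nu(I)^s-\nu(I\cap J)^s\le1-\nu(J)^s\le s(1-\nu(J)).
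\end{equation}
In particular $\nu(I\cap J)>1/2$. Since $\nu(J)\le1$, two heavy colors that intersect $J$ also intersect each other. Thus intersection is an equivalence relation on the heavy colors. The unions $U_1,\dots,U_\ell$ of its classes partition $V$. Put $m_i=\nu(U_i)$.

Let $J$ be a color of largest $\nu$-weight in the $i$th class $\mathcal C_i$. By \eqref{heavy},
$$\tfrac9{10}\,\nu(U_i\setminus J)\le\sum_{I\in\mathcal C_i}\mu(I)\nu(I\setminus J)\le2\sum_{I\in\mathcal C_i}\mu(I)(1-\nu(J))\le2D.$$
Hence $m_i\le1+3D$. Moreover $\mu(\mathcal C_i)\ge9/10$, and every member of $\mathcal C_i$ has $\nu$-weight at most $m_i$. It follows that $D\ge\frac9{10}\sum_i(1-m_i)_+$, and so
$$\ell\le\nu(V)+\tfrac{10}9D=\chi_f(G)+\tfrac19D<k+1.$$

We show in Step 2 that $U_i$ is independent whenever $m_i\ge1-\eta$. This completes the proof. Indeed, by \eqref{indep} it implies that all $m_i\le1$. Since $\ell\le k$ and $\sum_im_i\ge k-\eta$, every $m_i$ is then at least $1-\eta$, and $G$ is $k$-colorable.

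\medskip\noindent{\bf Step 2: large parts are independent.}
Let $U=U_i$ and $m=m_i\ge1-\eta$. Let $\Omega$ be the set of colors $I$ with $\nu(I\setminus U)\le1-\nu(I)$. Such colors satisfy $1-\nu(I\cap U)\le2(1-\nu(I))$. Writing $A=\sum_{I\in\Omega}\mu(I)\nu(I\cap U)\le m$, we obtain
\begin{equation}\label{omega}
\mu(\Omega)\le A+2D\le1+5D.
\end{equation}
Call a color \emph{bad} if it intersects $U$ and does not belong to $\Omega$. If there is no bad color, then $\chi_f(G[U])\le1+5D<1+\frac1s$, and $U$ is independent.

Suppose then that bad colors exist. Let $J$ be one of largest weight $\varphi=\nu(J)$, let $g=s(1-\varphi)$, and fix $v\in J\cap U$. We shall show that $\nu^s(L(v))>1$, contradicting admissibility.

A heavy color that intersects $U$ is contained in $U$, so $J$ is not heavy. Also $\varphi\ge\nu(J\setminus U)>1-\varphi$. Hence
$$\tfrac14<g<\tfrac s2,\qquad\nu(J\cap U)<2\varphi-1\le\varphi^2.$$
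Since $4^{-x}\le1-x\le\mathrm e^{-x}$ for $0\le x\le\frac12$, the tuples in $J^s$ give
\begin{equation}\label{outside}
\nu^s(L(v)\setminus U^s)\ge\varphi^s(1-\varphi^s)\ge4^{-g}(1-\mathrm e^{-1/4})\ge\frac{4^{-g}}5.
\end{equation}

Next we show that $L(v)$ contains almost all of $U^s$. The bad colors have total $\mu$-weight at most $D/(1-\varphi)\le\frac1{40g}<\frac1{10}$. For $x\in U$ let $X(x)=\mu(\{I\in\Omega:x\notin I\})$. By \eqref{omega} and $s>2g$,
$$X(x)\le5D+\frac1{40g}\le\frac7{80g}.$$
If $x\in U$ is chosen with probability $\nu(x)/m$, then by \eqref{omega} and $A\le m$,
$$\mathbb EX(x)=\mu(\Omega)-\frac Am\le A\Big(1-\frac1m\Big)+2D\le(m-1)_++2D\le5D\le\frac1{8s}.$$
Let $(x_1,\dots,x_s)\in U^s\setminus L(v)$. Then $\{v,x_1,\dots,x_s\}$ is an edge, so each color of $\Omega$ that contains $v$ misses some $x_j$. Therefore $\sum_jX(x_j)\ge9/10$.

Apply \eqref{chernoff} with $Y=1/8$, $S=9/10$ and $y=7/(80g)$. Here $\mathrm eY/S<2/5$ and $S/y>10g$. As $m^s\le\mathrm e^{3/40}<1.08$ and $g>1/4$, we get
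\begin{equation}\label{inside}
\nu^s(U^s\setminus L(v))\le1.08\,(2/5)^{10g}\le1.08\,\big(4\,(2/5)^{10}\big)^{1/4}\,4^{-g}\le\frac{4^{-g}}6.
\end{equation}
Combining \eqref{outside} and \eqref{inside} with $g<s/2$ gives
$$\nu^s(L(v))\ge m^s+\frac{4^{-g}}{30}\ge1-s\eta+\frac{2^{-s}}{30}>1,$$
the desired contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For $r\ge4$, a factor of $40$ separates Theorem \ref{mainr} from Proposition \ref{construction}. We believe that the construction gives the truth.

\begin{conjecture}\label{conj}
Let $r\ge2$, $k\ge1$ and $k\le\gamma<k+\frac1{r-1}$. Then $t_r(\lfloor\gamma p\rfloor+1,p+1)=k^{1-r}$ for all sufficiently large $p$.
\end{conjecture}

This is known for $r=2$ (see \cite{FHR}) and for $k=1$ \cite{FS}, and Theorem \ref{main3} proves it for $r=3$. Inequality \eqref{budget} has an analogue for every $r$. It lowers the uniformity by only one, however, so for $r\ge4$ it does not lead to a problem about graphs.

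Fang, Gao, Ma and Song \cite{FGMS} asked whether $\mathcal F^r_\gamma$ always has a finite subfamily with the same Tur\'an density. The answer is positive for all $(r,\gamma)$ covered by Theorems \ref{main3} and \ref{mainr}. Indeed, the blow-ups $F_p$ in the proof of Proposition \ref{reduction} form such a subfamily, because $k$-colorable $r$-graphs are $\mathcal F^r_\gamma$-free. The general question remains open.

Finally, for $r=3$ and $k\ge2$ we have not determined the limit on $[k+\frac12,k+1)$. Frankl and Nie \cite{FN} asked whether it is always attained by adding $k-1$ disjoint cliques to an optimal construction for $\gamma-k+1$. Theorem \ref{main3} confirms this for $3$-graphs on $[k,k+\frac12)$.

\begin{thebibliography}{99}

\bibitem{BS} W. G. Brown and M. Simonovits, Digraph extremal problems, hypergraph extremal problems, and the densities of graph structures, \emph{Discrete Math.} 48 (1984), 147--162.

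\bibitem{dCF} D. de Caen and Z. F\"uredi, The maximum size of 3-uniform hypergraphs not containing a Fano plane, \emph{J. Combin. Theory Ser. B} 78 (2000), 274--276.

\bibitem{FGMS} C. Fang, G. Gao, J. Ma and G. Song, On local Tur\'an density problems of hypergraphs, arXiv:2303.00427.

\bibitem{Frankl} P. Frankl, Asymptotic solution of a locally-Tur\'an problem, \emph{Studia Sci. Math. Hungar.} 19 (1984).

\bibitem{FHR} P. Frankl, H. Huang and V. R\"odl, On local Tur\'an problems, \emph{J. Combin. Theory Ser. A} 177 (2021), 105329.

\bibitem{FN} P. Frankl and J. Nie, On asymptotic local Tur\'an problems, \emph{Comb. Number Theory} 12 (2023), no.~4; arXiv:2303.00375.

\bibitem{FR} P. Frankl and V. R\"odl, Hypergraphs do not jump, \emph{Combinatorica} 4 (1984), 149--159.

\bibitem{FS} P. Frankl and B. S. Stechkin, The local Tur\'an property for $k$-graphs, \emph{Mat. Zametki} 29 (1981).

\bibitem{Furedi} Z. F\"uredi, A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity, \emph{J. Combin. Theory Ser. B} 115 (2015), 66--71.

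\bibitem{KS} M. K\"uhn and L. Sauermann, On hypergraphs with cliques of size $p+1$ among any $kp+1$ vertices, arXiv:2612.17212.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics 1989}, Cambridge Univ. Press, 148--188.

\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{MR} D. Mubayi and V. R\"odl, On the Tur\'an number of triple systems, \emph{J. Combin. Theory Ser. A} 100 (2002), 136--152.

\bibitem{Turan} P. Tur\'an, On an extremal problem in graph theory (in Hungarian), \emph{Mat. Fiz. Lapok} 48 (1941), 436--452.

\end{thebibliography}
\end{document}
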